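\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\e}{\mathrm e}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\pu}{p_{\mathsf u}}
\newcommand{\ps}{p_{\mathsf s}}
\newcommand{\mix}{\mathsf{mix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of near linear mixing for random-cluster dynamics on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Glauber dynamics for the random-cluster model on a random $d$-regular graph, above the threshold $\ps=q/(d+q-2)$. Li \cite{Li26} recently proved that it mixes in $n^{1+o(1)}$ steps for all $q>2$ and $p>\ps$. We give a short proof of this theorem, which yields the stronger bound $n(\log n)^{O(1)}$ for every real $q\ge1$.

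Like Li, we show that the expected number of disagreements between the two extremal chains contracts. The difficulty is that one disagreement can change the boundary conditions of distant balls. We bound the set of all affected vertices at once, by observing that it has few open boundary edges. A single exploration estimate shows that such sets are small, and together with sprinkling it supplies every other percolation fact that we need. The proof takes place on a fixed graph and uses only boundary conditions with one wired block.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the low-temperature mixing time of the random-cluster model on a random regular graph. Given a finite graph $G=(V,E)$ and parameters $p\in(0,1)$ and $q\ge1$, the model gives a set $A\subseteq E$ of \emph{open} edges the probability
\begin{equation}\label{eq:model}
    \mu(A)\propto p^{|A|}(1-p)^{|E\setminus A|}q^{c(A)}.
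\end{equation}
Here $c(A)$ is the number of \emph{clusters} of $A$, that is, of components of $(V,A)$. Percolation and the Ising and Potts ferromagnets are all encoded by this family; see \cite{Gri06}. One step of the \emph{random-cluster dynamics} selects a uniform edge $e$ and resamples it from its conditional law. Thus, from the state $A$, the edge $e$ becomes open with probability
\begin{equation}\label{eq:update}
    \begin{cases}
        p, & \text{if $A\setminus\{e\}$ connects the endpoints of $e$},\\
        \widehat p:=\frac{p}{p+q(1-p)}, & \text{if it does not},
    \end{cases}
\end{equation}
and becomes closed otherwise. The mixing time $T_\mix(G,p,q)$ is the least number of steps after which the chain is within total variation distance $1/4$ of $\mu$, whatever its initial state.

For $q>2$, the behavior of this chain on a random $d$-regular graph is governed by two thresholds $\pu<\ps$, which come from H\"aggstr\"om's study of the wired tree \cite{Hag96}. The upper one is
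\[
    \ps=\frac{q}{d+q-2},\qquad\text{so that}\qquad p>\ps\iff(d-1)\widehat p>1.
\]
Blanca and Gheissari proved that the mixing time is $\Theta(n\log n)$ for $p<\pu$ \cite{BG21}, and that mixing is also rapid for $p$ close to one \cite{BG23}. Between the thresholds, mixing is exponentially slow for integer $q\ge3$ \cite{COGG23}. Blanca, Gheissari, Park and Zhang \cite{BGPZ26} obtained the bound $n^{1+o(1)}$ for all $p>\ps$ when $q\ge C\log d$, and Li \cite{Li26} extended it to all $q>2$. In a related direction, Galanis and \v Stefankovi\v c \cite{GS26} proved that the chain started from an extremal state mixes within its phase in $n^{3/2+o(1)}$ steps.

Our purpose is to give a simpler proof of Li's theorem. We obtain it in the following stronger form, where $\cG_d(n)$ denotes the uniform law on simple $d$-regular graphs with $n$ vertices and $dn$ is even.

\begin{thm}\label{thm:main}
    Let $d\ge3$ be an integer, let $q\ge1$ be real, and let $\ps<p<1$. There is a constant $C=C(p,q,d)$ such that
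    \[
        \lim_{n\to\infty}\Pb_{G\sim\cG_d(n)}\Big(T_\mix(G,p,q)\le n(\log n)^C\Big)=1.
    \]
\end{thm}

In particular, the mixing time is $O(n^{1+\eta})$ with high probability for every $\eta>0$, which for $q>2$ is \cite[Theorem~1.1]{Li26}. We use no result of \cite{Li26} or \cite{BGPZ26}. The outside inputs are the Peres--Winkler censoring inequality, three classical properties of random regular graphs, and textbook facts. We do use the overall scheme of \cite{Li26} and several of its ideas, and \S\ref{subsec:changes} separates these from what is new.

\subsection{Notation}\label{subsec:notation}

The parameters $d,p,q$ are fixed as in Theorem~\ref{thm:main}. All constants depend only on them, and $n$ is always assumed to be sufficiently large. Put $b=d-1$. Since $b\widehat p>1$, we can fix $s\in(0,\widehat p)$ and $\epsilon\in(0,1)$ with
\begin{equation}\label{eq:s-epsilon}
    s(b-\epsilon)>1+2\epsilon.
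\end{equation}
We use the two scales
\[
    L=(\log n)^2,\qquad \ell=\lceil2\log_bL\rceil,\qquad\text{so that } b^\ell\ge L^2.
\]
Clusters are identified with their vertex sets. For $A\subseteq E$ and $Z\subseteq V$, we write $\partial_AZ$ for the \emph{number} of edges of $A$ with exactly one endpoint in $Z$. The set of endpoints of the edges in $D\subseteq E$ is denoted by $\End(D)$.

\section{Heuristics and proof overview}\label{sec:overview}

\subsection{The contraction scheme}\label{subsec:scheme}

It is convenient to work in continuous time. Each edge has a rate-one Poisson clock, and each ring carries an independent uniform mark in $[0,1]$. At a ring, the edge becomes open if the mark is at most the probability in \eqref{eq:update}, and closed otherwise. This constructs the chains $X_t^A$ from all initial states $A$ together. Since $\widehat p\le p$, the construction preserves inclusion. Put
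\[
    X_t^-=X_t^\emptyset,\qquad X_t^+=X_t^E,\qquad \Delta_t=\Eb|X_t^+\setminus X_t^-|.
\]
We will show that $\Delta_t$ halves, up to a negligible error, in polylogarithmic time. The laws of $X_t^\pm$ enter only through the following property.

\begin{defn}\label{def:tolerant}
    A random set $A\subseteq E$ is tolerant if $\Pb(e\in A\mid A\setminus\{e\})\ge s$ almost surely for every $e\in E$.
\end{defn}

By averaging, the same bound then holds conditionally on the states of any set of edges other than $e$.

In Section~\ref{sec:graph} we choose a ball $H_v=(B_v,E_v)$ of radius $O(\log\log n)$ around each vertex $v$. Assign each edge $e$ to one of its endpoints $v$. Starting from $A\subseteq E$, run the dynamics for a time $T$ while ignoring all rings outside $E_v$. We call this the \emph{local chain}, and let $\phi_e(A)$ be the probability that it ends with $e$ open. The function $\phi_e$ is increasing. Our main estimate is the following, in which a typical graph is one satisfying Definition~\ref{def:typical}.

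\begin{prop}\label{prop:contraction}
    There is a time $T=(\log n)^{O(1)}$ for which the following holds on every typical graph. Let $Y\subseteq A^-\subseteq A^+$ be random subsets of $E$, coupled in any way, such that $Y$ and $A^+$ are each tolerant. Then, with probability at least $1-2n^{-3}$,
    \[
        \sum_{e\in E}\big(\phi_e(A^+)-\phi_e(A^-)\big)\le\frac12|A^+\setminus A^-|+dn^{-2}.
    \]
\end{prop}

\subsection{Comparison of boundary conditions}\label{subsec:changes}

Here is why Proposition~\ref{prop:contraction} should hold. Since $Y$ is supercritical, the giant cluster outside a ball of radius $r$ wires together a well-spread set of its leaves. Wiring one more leaf then has influence much smaller than $b^{-r}$ on the center, while each vertex belongs to only $O(b^r)$ such balls. It therefore suffices to find one set $Z$, not much larger than $D=A^+\setminus A^-$, that contains the affected leaves of all the balls.

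This plan is due to Li \cite{Li26}, who was motivated by \cite{LS26}. A recursion of this kind for the Ising model appears in the work of Mossel and Sly \cite{MS13}. We also take from \cite{Li26} the leaf-by-leaf use of the tree recursion of \cite{BGPZ26}, the spacing observation in Lemma~\ref{lem:spacing}, the exploration that skips prescribed steps, and the use of thinning to prove robust uniqueness of the giant. The proof becomes short because of four changes.
\begin{itemize}
    \item We take $Z$ to be the union of the affected clusters themselves, and add them one at a time. A new piece $P$ removes at least one open boundary edge and creates at most $1+o(|P|)$. Hence $Z$ has a small open boundary, which forces it to be small (Lemma~\ref{lem:localization}). This replaces the isoperimetric inequality for all exterior components, the pruning procedure and the enumeration of small sets in \cite[Lemmas~5.3 and~5.5]{Li26}.
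    \item We run the exploration from an arbitrary set of seeds (Lemma~\ref{lem:trap}). Different seeds show that the giant is well spread and that few other leaves are wired. This removes the configuration-model explorations and the switching argument of \cite[\S5.1 and \S5.3]{Li26}.
    \item We choose the radius so that a cycle is either deep inside the ball or far outside it. All edges then obey the same estimate, and the spatial mixing theorem for unicyclic graphs from \cite{BGPZ26} is not needed.
    \item We absorb all extra wirings into the main block, and pay for this only in balls that meet $Z$. No comparison of multi-block boundary conditions is needed, and local mixing follows by cutting edges, without canonical paths.
\end{itemize}

\subsection{Deduction of the main theorem}\label{subsec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:contraction}]
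    By Proposition~\ref{prop:typical} we may assume that $G$ is typical. Choose a constant $t_0$ with $\widehat p(1-\e^{-t_0})\ge s$, and let $t\ge t_0$. Let $Y_t$ consist of the edges that have rung by time $t$ and whose last mark is at most $\widehat p$. Then $Y_t\subseteq X_t^-$, and $Y_t$ is a Bernoulli percolation of density at least $s$, so it is tolerant.

    The upper chain is also tolerant. Indeed, by reversibility,
    \[
        \frac{\Pb(X_t^+=A)}{\mu(A)}=\frac{\Pb(X_t^A=E)}{\mu(E)},
    \]
    and the right side is increasing in $A$ (a fact familiar from \cite{PW13}). So the conditional probability that an edge of $X_t^+$ is open is at least its value under $\mu$, which is at least $\widehat p$.

    The censoring inequality \cite[Theorem~1.1]{PW13} applies to any spin system whose heat-bath updates are monotone. It says that omitting updates from a fixed sequence makes the final law stochastically larger if the start is the top state. Symmetrically, the law becomes smaller if the start is the bottom state. For an edge $e$ assigned to $v$, condition on the ring times and omit the rings outside $E_v$ during $(t,t+T]$. This gives
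    \[
        \Pb(e\in X_{t+T}^+)\le\Eb\,\phi_e(X_t^+),\qquad \Pb(e\in X_{t+T}^-)\ge\Eb\,\phi_e(X_t^-).
    \]
    Subtract, sum over $e$, and apply Proposition~\ref{prop:contraction} to $(Y_t,X_t^-,X_t^+)$. Its exceptional event contributes at most $2n^{-3}|E|=dn^{-2}$, so
    \[
        \Delta_{t+T}\le\tfrac12\Delta_t+2dn^{-2}\qquad(t\ge t_0).
    \]
    At time $t_1=t_0+\lceil2\log_2n\rceil T$ we therefore have $\Pb(X_{t_1}^-\ne X_{t_1}^+)\le\Delta_{t_1}=O(1/n)$.

    The number of rings up to time $t_1$ is Poisson with mean $dnt_1/2$, so it is at most $dnt_1$ with probability $1-o(1)$. Hence, with probability $1-o(1)$, the discrete-time chains from all initial states have coalesced after $\lceil dnt_1\rceil$ steps. Thus $T_\mix\le\lceil dnt_1\rceil\le n(\log n)^C$.
\end{proof}

\section{Geometry of random regular graphs}\label{sec:graph}

We need only three properties of the graph. Recall $\epsilon$ from \eqref{eq:s-epsilon}.

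\begin{defn}\label{def:typical}
    Given constants $\gamma,\delta\in(0,1)$, a $d$-regular graph on $n$ vertices is typical if the following hold.
    \begin{itemize}
        \item[(1)] Every ball of radius $\lfloor\frac15\log_bn\rfloor$ induces a graph with at most one cycle.
        \item[(2)] Every $Z\subseteq V$ satisfies $\partial_EZ\ge\gamma\min\{|Z|,n-|Z|\}$.
        \item[(3)] Every $Z\subseteq V$ with $|Z|\le2\delta n$ spans at most $(1+\epsilon)|Z|$ edges.
    \end{itemize}
\end{defn}

\begin{prop}\label{prop:typical}
    There are $\gamma,\delta\in(0,1)$ such that $G\sim\cG_d(n)$ is typical with probability $1-o(1)$.
\end{prop}

All three parts are classical. Item~(1) is \cite[Lemma~2.1]{LS10}, and Item~(2) is proved in \cite{Bol88}. Item~(3) is equivalent to the small-set expansion bound $\partial_EZ\ge(d-2-2\epsilon)|Z|$ of \cite[Theorem~4.16]{HLW06}. From now on $\gamma$, $\delta$ and a typical graph $G$ are fixed.

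We next choose the balls. Let $M\ge2$ be an integer constant, large enough for \eqref{eq:M-first} and \eqref{eq:M-second} below. The other constants in those two conditions do not depend on $M$.

Fix $v\in V$, and call the distance of a vertex from $v$ its \emph{level}. Say that level $j\ge1$ is \emph{clean} if each of its vertices has exactly one neighbor at level $j-1$ (its parent) and none at level $j$. By Item~(1), a breadth-first search tree misses at most one edge of the ball of radius $\lfloor\frac15\log_bn\rfloor$, so at most one level of that ball is not clean. The two intervals $[k,(M+M^2)k]$ with $k\in\{\ell,M^3\ell\}$ are disjoint, and their endpoints are $O(\log\log n)$. We can therefore choose $k=k_v\in\{\ell,M^3\ell\}$ such that, with $r=r_v=Mk$,
\begin{equation}\label{eq:clean}
    \text{all the levels } k,k+1,\ldots,r+Mr\text{ are clean}.
\end{equation}
Let $H_v=(B_v,E_v)$ be the graph induced by levels $0,\ldots,r$. The vertices at level $r$ are its \emph{leaves}, and they form the set $S_v$. The \emph{core} is the graph induced by levels $0,\ldots,k$. By \eqref{eq:clean}, $H_v$ consists of the core and a complete $b$-ary tree of height $r-k$ hanging from each vertex at level $k$.

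Any ball of radius $r$ has at most $3b^r$ vertices, so $|E_v|\le|B_v|\le(\log n)^{O(1)}$. Since $r_v$ takes at most two values, we also have
\begin{equation}\label{eq:overlap}
    \sum_{v:\,z\in B_v}b^{-r_v}\le6\qquad\text{for every }z\in V.
\end{equation}

\begin{lemma}\label{lem:spacing}
    If $P\subseteq V$ is connected in $(V,E\setminus E_v)$ and contains $j\ge2$ leaves of $H_v$, then $|P|\ge Mr_vj$.
\end{lemma}
\begin{proof}
    By \eqref{eq:clean}, levels $r,\ldots,r+Mr$ induce disjoint trees, one rooted at each leaf. A path that avoids $E_v$ can leave such a tree only from its last level. Each leaf in $P$ is joined within $P$ to another leaf, so $P$ contains at least $Mr$ vertices of its tree.
\end{proof}

\section{Random-cluster model on the balls}\label{sec:balls}

Fix $v\in V$, and write $k=k_v$ and $r=r_v$. For $U\subseteq S_v$, let $\mu_v^U$ be the random-cluster measure on $H_v$ with $U$ wired: a cluster has weight $1$ if it meets $U$, and weight $q$ otherwise. Its heat-bath dynamics follows \eqref{eq:update}, with the vertices of $U$ regarded as connected to one another.

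\subsection{The tree recursion}\label{subsec:recursion}

We derive the recursion of \cite{BGPZ26} in logarithmic coordinates. For a graph $H$ with \emph{fields} $x_u\in[0,\infty]$ on its vertices, give $A\subseteq E(H)$ the weight
\begin{equation}\label{eq:fields}
    p^{|A|}(1-p)^{|E(H)\setminus A|}\prod_{C\text{ cluster of }A}\big(1+(q-1)\e^{-x(C)}\big),\qquad x(C)=\sum_{u\in C}x_u.
\end{equation}
The measure $\mu_v^U$ corresponds to the field $\infty$ on $U$ and $0$ elsewhere. Put
\[
    g(x)=\log\frac{1+\alpha\e^{-x}}{(1-p)(1+\beta\e^{-x})},\qquad \alpha=(q-1)(1-p),\qquad \beta=q-1+\frac p{1-p}.
\]
Suppose that $w$ has a single neighbor $u$ in $H$. Fix a configuration on $H-w$, let $C$ be its cluster containing $u$, and write $a=(q-1)\e^{-x(C)}$ and $y=\e^{-x_w}$. Summed over the two states of $uw$, the factors in \eqref{eq:fields} that involve $C$, $w$ or $uw$ give
\[
    (1-p)(1+a)\big(1+(q-1)y\big)+p(1+ay)=(1+\alpha y)\big(1+a\e^{-g(x_w)}\big).
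\]
Thus summing out $w$ amounts to adding $g(x_w)$ to the field at $u$. Applying this to the hanging trees of $H_v$, from the leaves upward, produces the fields
\begin{equation}\label{eq:recursion}
    x_u=\sum_{w\text{ child of }u}g(x_w).
\end{equation}
The marginal of $\mu_v^U$ on the core is then given by \eqref{eq:fields}, with these fields at level $k$ and zero fields elsewhere.

\begin{lemma}\label{lem:g}
    We have $g(0)=0$, $g(\infty)<\infty$ and $0<g'<1$. Moreover, there are constants $x_\star>0$, $\rho>1$ and $\lambda\in(0,1/b)$ such that
    \[
        bg(x)\ge\rho x\quad\text{for }0\le x\le x_\star,\qquad g'(x)\le\lambda\quad\text{for }x\ge x_\star.
    \]
\end{lemma}
\begin{proof}
    Direct computation gives $g(0)=0$, $g(\infty)=-\log(1-p)$, $g'(0)=\widehat p$ and
    \[
        \frac1{g'(x)}=\frac{\e^x+\alpha+\beta+\alpha\beta\e^{-x}}{\beta-\alpha}>1.
    \]
    This last function is convex, starts at $1/\widehat p<b$, and tends to infinity. It therefore equals $b$ at a unique $x_0>0$, and increases strictly after $x_0$. As $bg'>1$ on $[0,x_0)$, the continuous function $bg(x)/x$, with value $b\widehat p$ at zero, exceeds $1$ on $[0,x_0]$. The same then holds on $[0,x_\star]$ for some $x_\star>x_0$. Let $\rho$ be its minimum there, and take $\lambda=g'(x_\star)$.
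\end{proof}

Put $K=1+\lceil\log_\rho b\rceil$. Our first condition on $M$, which can be met because $b\lambda<1$, is
\begin{equation}\label{eq:M-first}
    M>K+1\qquad\text{and}\qquad(b\lambda)^M\lambda^{-K-1}\le b^{-3}.
\end{equation}

\begin{defn}\label{def:dense}
    A set $U\subseteq S_v$ is dense if every vertex at level $r-\ell$ has a descendant in $U$.
\end{defn}

\begin{lemma}\label{lem:influence}
    Let $U\subseteq U'\subseteq S_v$ with $U$ dense. For every edge $e$ incident to $v$,
    \[
        \mu_v^{U'}(e\text{ open})-\mu_v^U(e\text{ open})\le L^{-4}b^{-r}|U'\setminus U|.
    \]
\end{lemma}
\begin{proof}
    Supersets of dense sets are dense, so it suffices to treat $U'=U\cup\{z\}$. The \emph{height} of a vertex is $r$ minus its level.

    We first bound the fields for $U$ from below. Lemma~\ref{lem:g} gives $g(x)\ge\min\{x,x_\star\}/b$. By density and \eqref{eq:recursion}, every field at height $\ell$ is therefore at least $x_\star b^{-\ell}$. Using all $b$ children from there on, we find that every field at height $\ell+j\le r-k$ is at least $x_\star\min\{1,\rho^jb^{-\ell}\}$. Hence all fields at heights $K\ell,\ldots,r-k$ are at least $x_\star$.

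    Adding $z$ raises the field of its parent by $g(\infty)$, and affects only the ancestors of $z$. In passing from height $j$ to height $j+1$, the increment is multiplied by at most $1$, and by at most $\lambda$ if $j\ge K\ell$. So a single field of the core increases, by an amount
    \[
        \kappa\le g(\infty)\lambda^{r-k-K\ell}\le g(\infty)\,b^{-r}\big[(b\lambda)^M\lambda^{-K-1}\big]^k\le L^{-4}b^{-r}.
    \]
    Here we used $k\ge\ell$, $r=Mk$, \eqref{eq:M-first} and $b^{-3\ell}\le L^{-6}$. Each weight \eqref{eq:fields} on the core is multiplied by a factor in $[\e^{-\kappa},1]$. It follows that $\mu_v^U(e\text{ open})\ge\e^{-\kappa}\mu_v^{U'}(e\text{ open})$, so the difference is at most $\kappa$.
\end{proof}

\subsection{Mixing on a ball}\label{subsec:local-mixing}

A bound polynomial in the size of the ball is enough. We get it by recursively splitting the tree, in the spirit of \cite{BKMP05}.

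\begin{lemma}\label{lem:local-mixing}
    There is a time $1\le T\le(\log n)^{O(1)}$ such that, for all $v$ and $U\subseteq S_v$, the continuous-time dynamics for $\mu_v^U$ is within total variation distance $n^{-3}$ of $\mu_v^U$ at time $T$, from every initial state.
\end{lemma}
\begin{proof}
    For a subgraph $H$ of $H_v$, consider the measure \eqref{eq:fields} with field $\infty$ on $U$ and $0$ elsewhere. Let $\tau(H)$ be the least $\tau\ge1$ such that
    \[
        \Var f\le\tau\sum_{e\in E(H)}\Eb[\Var_ef]\qquad\text{for all }f,
    \]
    where $\Var_e$ is the variance conditional on all edges other than $e$. We use two standard facts about this constant. First, for a product of measures it is at most the largest constant of a factor. Second, multiplying each weight by a number in $[1,q]$ changes it by a factor of at most $q$ (the perturbation argument of \cite{HS87}). The latter holds because $\Var f$ and $\Eb[\Var_ef]$ are minima of $\Eb(f-f')^2$, over constant $f'$ and over $f'$ not depending on $e$, respectively.

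    Ignoring an edge $e$ when forming clusters multiplies each weight by $1$ or $q$. It turns the measure into the product of the measure on $H-e$ and one Bernoulli variable. Hence $\tau(H)\le q\,\tau(H-e)$. Deleting the at most $d$ edges at the root of a tree leaves independent trees of smaller height. By induction, a tree of height $j$ has $\tau\le q^{dj}$. Since $H_v$ is a tree of height $r$ with at most one extra edge, $\tau(H_v)\le q^{dr+1}=(\log n)^{O(1)}$.

    The spectral gap is at least $1/\tau(H_v)$, so the distance at time $T$ is at most $\e^{-T/\tau(H_v)}/\min_A\mu_v^U(A)$; see \cite[Chapter~20]{LP17}. Finally, $\mu_v^U(A)\ge\min\{\widehat p,1-p\}^{|E_v|}$ for every $A$, and $|E_v|\le(\log n)^{O(1)}$.
\end{proof}

\section{Contraction of the disagreement set}\label{sec:contraction}

In this section we prove Proposition~\ref{prop:contraction}. We state three lemmas, deduce the proposition from them, and then prove the lemmas.

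By \eqref{eq:s-epsilon} and the Chernoff bound, there is a constant $c>0$ such that
\begin{equation}\label{eq:chernoff}
    \Pb\Big(\Bin\big(\lceil(b-\epsilon)m\rceil,s\big)\le(1+2\epsilon)m\Big)\le\e^{-2cm}\qquad\text{for all }m\ge1.
\end{equation}
Fix $\zeta\in(0,\epsilon]$ with $(\e d/\zeta)^\zeta\le\e^c$. Our second condition on $M$ is
\begin{equation}\label{eq:M-second}
    \e^{cM}>b.
\end{equation}

\begin{defn}\label{def:trap}
    A trap of a configuration $A$ is a set $Z\subseteq V$ with $|Z|\le2\delta n$ and $\partial_AZ\le\zeta|Z|$. A subset $Z_0\subseteq Z$ seeds $Z$ if every vertex of $Z$ is joined to $Z_0$ by an open path inside $Z$, possibly of length zero.
\end{defn}

\begin{lemma}\label{lem:trap}
    Let $A$ be tolerant. Uniformly over deterministic sets $Z_0\subseteq V$ and $m\ge1$,
    \[
        \Pb\big(Z_0\text{ seeds a trap of size at least }m\big)=O(\e^{-cm}).
    \]
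\end{lemma}

Call a cluster \emph{large} if it has more than $\delta n$ vertices, and \emph{small} otherwise. An \emph{exterior cluster of $A$ at $v$} is a cluster of $A\setminus E_v$ that contains a leaf of $H_v$. It contains no vertex of level less than $r_v$, and the only edges of $A$ that can leave it are the parent edges of its leaves. By Lemma~\ref{lem:spacing}, and since $r_v\to\infty$,
\begin{equation}\label{eq:few-leaves}
    |P\cap S_v|\le1+\tfrac\zeta2|P|\qquad\text{whenever $P$ is connected in }(V,E\setminus E_v).
\end{equation}
A leaf of $H_v$ is \emph{exceptional} for $A$ if its exterior cluster is small and contains another leaf.

\begin{lemma}\label{lem:structure}
    A tolerant configuration $A$ has all of the following properties with probability at least $1-n^{-3}$.
    \begin{itemize}
        \item[(i)] For every $F\subseteq E$ with $|F|\le n/L$, the configuration $A\setminus F$ has at most one large cluster.
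        \item[(ii)] No nonempty set $Z_0$ seeds a trap of size at least $L|Z_0|$.
        \item[(iii)] For every $v$, at most $L$ leaves of $H_v$ are exceptional.
        \item[(iv)] For every $v$, there is a large exterior cluster at $v$ whose leaves form a dense set.
    \end{itemize}
\end{lemma}

The last lemma is deterministic, and it treats all the balls at once.

\begin{lemma}\label{lem:localization}
    Let $A$ satisfy Item~(ii), and let $D\subseteq A$ with $|D|\le n/L^2$. Let $Z$ be the union of $\End(D)$ and all the small exterior clusters of $A\setminus D$, at all centers $v\in V$, that meet $\End(D)$. Then $|Z|\le2L|D|$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:contraction} assuming Lemmas~\ref{lem:structure} and~\ref{lem:localization}]
    Take $T$ from Lemma~\ref{lem:local-mixing}. With probability at least $1-2n^{-3}$, both $Y$ and $A^+$ have the properties in Lemma~\ref{lem:structure}. Fix such an outcome. Item~(iv) is preserved by adding edges, so $A^-$ satisfies it too. Let $U_v\subseteq S_v$ be the dense set that it provides for $A^-$.

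    Put $D=A^+\setminus A^-$. We claim that there is a set $Z\supseteq\End(D)$ with $|Z|\le L^2|D|$ such that, for every $v$,
    \begin{equation}\label{eq:unchanged}
        \text{each leaf in $S_v\setminus(U_v\cup Z)$ has the same, small, exterior cluster in $A^-$ and $A^+$.}
    \end{equation}
    If $|D|>n/L^2$, take $Z=V$. Otherwise take $Z$ from Lemma~\ref{lem:localization}, applied to $A^+$. Item~(i) for $A^+$, with $F=D\cup E_v$, shows that $A^-\setminus E_v$ has only one large cluster. So a leaf outside $U_v$ has a small exterior cluster in $A^-$. If the leaf is also outside $Z$, this cluster avoids $\End(D)$, and adding $D$ does not change it. This proves the claim.

    Now let $e$ be an edge assigned to $v$. Suppose first that $Z\cap B_v=\emptyset$. Then $A^-$ and $A^+$ agree on $E_v$. By \eqref{eq:unchanged}, and since $U_v$ is connected in both exteriors, these exteriors connect the same pairs of leaves. The two local chains therefore agree on $E_v$ at all times, and $\phi_e(A^+)=\phi_e(A^-)$.

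    Suppose next that $Z\cap B_v\ne\emptyset$. Form $U_v'$ by adding to $U_v$ the leaves in $Z$ and the exceptional leaves of $A^+$. By Item~(iii),
    \[
        |U_v'\setminus U_v|\le|Z\cap B_v|+L\le2L|Z\cap B_v|.
    \]
    The configuration $A^-\setminus E_v$ connects all of $U_v$. By \eqref{eq:unchanged}, the configuration $A^+\setminus E_v$ connects no leaf outside $U_v'$ to another leaf. Consequently, with common clocks and marks, the local chain from $A^-$ stays above the dynamics for $\mu_v^{U_v}$ started from $A^-\cap E_v$. Likewise, on $E_v$, the local chain from $A^+$ stays below the dynamics for $\mu_v^{U_v'}$ started from $A^+\cap E_v$. Lemmas~\ref{lem:local-mixing} and~\ref{lem:influence} give
    \[
        \phi_e(A^+)-\phi_e(A^-)\le2L^{-3}b^{-r_v}|Z\cap B_v|+2n^{-3}.
    \]
    This bound holds in both cases. At most $d$ edges are assigned to each vertex, so \eqref{eq:overlap} yields
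    \[
        \sum_{e\in E}\big(\phi_e(A^+)-\phi_e(A^-)\big)\le12dL^{-3}|Z|+dn^{-2}\le\frac{12d}{L}|D|+dn^{-2}\le\frac12|D|+dn^{-2}.\qedhere
    \]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trap}}\label{subsec:trap}

We adapt the exploration in \cite[Lemma~5.6]{Li26}, which starts from a single vertex.

\begin{proof}
    It suffices to bound by $\e^{-cm}$ the probability that $Z_0$ seeds a trap of size exactly $m$. Put $N=\lceil(b-\epsilon)m\rceil\le dm$. By Definition~\ref{def:typical}(3), a trap of size $m$ is incident to at least $N$ edges of $G$. At most $(1+\epsilon+\zeta)m\le(1+2\epsilon)m$ of these are open.

    For $I\subseteq\{1,\ldots,N\}$, define an exploration as follows. Initially $Z_0$ is discovered. At step $i$, query the first unqueried edge incident to a discovered vertex, in a fixed ordering of $E$. If it is open and $i\notin I$, declare both its endpoints discovered. Stop after $N$ steps, or earlier if no edge is available. Say that $I$ \emph{succeeds} if the exploration makes $N$ queries and finds at most $(1+2\epsilon)m$ open edges. For fixed $I$, each queried edge is open with conditional probability at least $s$. By \eqref{eq:chernoff}, $I$ succeeds with probability at most $\e^{-2cm}$.

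    Suppose that $Z_0$ seeds a trap $Z$ of size $m$. Build $I$ step by step, including $i$ exactly when step $i$ queries an open edge leaving $Z$. Then $|I|\le\zeta m$, and the discovered set stays inside $Z$. Since $Z_0$ seeds $Z$, the exploration cannot run out of edges before it has discovered all of $Z$ and queried every edge incident to $Z$. Hence $I$ succeeds. The number of sets $I$ with $|I|\le\zeta m$ is at most $(\e d/\zeta)^{\zeta m}\le\e^{cm}$, and a union bound completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structure}}\label{subsec:structure}

Item~(i) is proved by thinning, as in \cite[Lemma~5.7]{Li26}, followed by the sprinkling argument of Alon, Benjamini and Stacey \cite{ABS04}. The other items come from Lemma~\ref{lem:trap} with three choices of seeds.

\begin{proof}
    Each event that we exclude below has probability $n^{-\omega(1)}$.

    \medskip\noindent{\bf Item (i).}
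    Obtain $A'$ from $A$ by deleting each edge independently with probability $\vartheta=\zeta\delta/d$. By the Chernoff bound we may assume that $|A\setminus A'|+n/L\le\zeta\delta n$. By Lemma~\ref{lem:trap} we may assume that no single vertex seeds a trap of $A$ with more than $\delta n$ vertices.

    Let $|F|\le n/L$. Then every large cluster of $A\setminus F$ contains a large cluster of $A'\setminus F$. Otherwise it is a union of small clusters of $A'\setminus F$. Add these one at a time, keeping the union connected in $A$, until its size first exceeds $\delta n$. The resulting set has at most $2\delta n$ vertices, and every edge of $A$ leaving it lies in $F\cup(A\setminus A')$. It is thus a trap of the kind just excluded.

    It remains to show that $A\setminus F$ connects any two large clusters of $A'\setminus F$. Given $A'$ and $A\setminus\{e\}$, an edge $e\notin A'$ belongs to $A$ with probability at least $s\vartheta$, by Bayes' rule. So, conditionally on $A'$, the set $A$ dominates Bernoulli percolation of density $s\vartheta$. Fix $A'$, $F$ and two large clusters of $A'\setminus F$. By Definition~\ref{def:typical}(2) and Menger's theorem, they are joined in $G$ by at least $\gamma\delta n$ edge-disjoint paths. As $|E|=dn/2$, at least half of these paths have length at most $d/(\gamma\delta)$, and at most $n/L$ of them meet $F$. The conditional probability that none lies in $A\setminus F$ is therefore $\e^{-\Omega(n)}$. A union bound over the at most $(dn)^{n/L}=\e^{o(n)}$ sets $F$ and the at most $\delta^{-2}$ pairs of clusters proves Item~(i).

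    \medskip\noindent{\bf Item (ii).}
    By Lemma~\ref{lem:trap}, the failure probability is at most $\sum_{j\ge1}n^j\,O(\e^{-cLj})=n^{-\omega(1)}$.

    When Item~(ii) holds, every small exterior cluster $W$ has fewer than $L$ vertices. Otherwise \eqref{eq:few-leaves} would give $\partial_AW\le1+\frac\zeta2|W|\le\zeta|W|$, making $W$ a trap of size at least $L$ seeded by one vertex. The sets $Z$ used for the next two items therefore have at most $L|B_v|\le2\delta n$ vertices.

    \medskip\noindent{\bf Item (iii).}
    Suppose that Item~(ii) holds, and that the set $Z_0$ of exceptional leaves of $H_v$ has size $j>L$. Let $Z$ be the union of their exterior clusters. Every leaf in $Z$ is exceptional, so $\partial_AZ\le j$. On the other hand, $|Z|\ge Mr_vj$ by Lemma~\ref{lem:spacing}. Thus some set of $j>L$ leaves seeds a trap of size at least $Mr_vj$. By Lemma~\ref{lem:trap} and \eqref{eq:M-second}, the probability that this happens for some $v$ is at most
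    \[
        O(1)\sum_{v\in V}\sum_{j>L}\big(3b^{r_v}\e^{-cMr_v}\big)^j=n^{-\omega(1)}.
    \]

    \noindent{\bf Item (iv).}
    Fix $v$ and a vertex $u$ at level $r_v-\ell$. Let $Z_0$ consist of $u$ and its descendants in $H_v$, so that $|Z_0|\ge b^\ell\ge L^2$. Suppose that Items~(ii) and~(iii) hold, and that every leaf in $Z_0$ has a small exterior cluster. Let $Z$ be the union of $Z_0$ and these clusters. An open edge leaving $Z$ is the parent edge of $u$ or of a leaf in $Z\setminus Z_0$, and every such leaf is exceptional. Hence $\partial_AZ\le1+L\le\zeta|Z|$, and the deterministic set $Z_0$ seeds a trap of size at least $L^2$.

    By Lemma~\ref{lem:trap} we may exclude this for all of the at most $n^2$ pairs $(v,u)$. Then each $u$ has a leaf descendant in a large cluster of $A\setminus E_v$. By Item~(i) with $F=E_v$, this cluster is the same for all $u$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:localization}}\label{subsec:localization}

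\begin{proof}
    If $D$ is empty, then so is $Z$. Otherwise put $Z_0=\End(D)$, and add the clusters in the statement one at a time, in any order. This gives sets $Z_0\subseteq Z_1\subseteq\cdots$ ending at $Z$, each of which is seeded by $Z_0$. Since $|Z_0|\le2|D|$, it suffices to prove by induction that
    \begin{equation}\label{eq:induction}
        \partial_AZ_i\le d|Z_0|+\tfrac\zeta2|Z_i|\qquad\text{and}\qquad|Z_i|<L|Z_0|.
    \end{equation}
    Both bounds are clear for $i=0$.

    Let $Z_{i+1}=Z_i\cup W$, where $W$ is a small exterior cluster of $A\setminus D$ at $v$ that meets $Z_0$. Split $W\setminus Z_i$ into \emph{pieces}, namely the components of the graph induced on it by $A\setminus(D\cup E_v)$. Consider the effect of a piece $P$ on the open boundary.
    \begin{itemize}
        \item Since $W$ is connected and meets $Z_i$, some open edge joins $P$ to $Z_i$. This edge ceases to be a boundary edge.
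        \item An open edge from $P$ to $V\setminus Z_{i+1}$ is not in $D$, because $\End(D)\subseteq Z_i$. As it leaves $W$, it must be the parent edge of a leaf in $P$. By \eqref{eq:few-leaves}, there are at most $1+\frac\zeta2|P|$ such edges.
    \end{itemize}
    The net contribution of $P$ is at most $\frac\zeta2|P|$. Summing over the pieces gives the first bound in \eqref{eq:induction} for $i+1$.

    Since $W$ is small, $|Z_{i+1}|\le L|Z_0|+\delta n\le2n/L+\delta n\le2\delta n$. If $|Z_{i+1}|\ge L|Z_0|$, the first bound would give
    \[
        \partial_AZ_{i+1}\le\Big(\frac dL+\frac\zeta2\Big)|Z_{i+1}|\le\zeta|Z_{i+1}|.
    \]
    Then $Z_0$ would seed a trap of size at least $L|Z_0|$, contrary to Item~(ii). This proves the second bound and completes the induction.
\end{proof}

\end{document}
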